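\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Nus}{{\rm Nu}}
\newcommand{\vl}{v^{\rm lin}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[Onset time of convection]{Sharp onset time of convection for the 3-D Boussinesq system in a suddenly heated half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when convection starts in a half-space that is suddenly heated from below. We treat the 3-D Boussinesq system over a non-slip wall, with Prandtl number $\nu$, and its Darcy counterpart, which governs convective dissolution in porous media. Let the conduction profile be perturbed by Gaussian noise of size $\varepsilon={\rm e}^{-\lambda}\to0$ in a wide periodic box. We prove that, with probability tending to one, the Nusselt number first reaches any given level above $1$ at the time
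\begin{align*}
\pi^{\frac13}\Big(\frac{3\lambda}{4}\Big)^{\frac43}\Big[1+(3+o(1))\Big(\frac{3(1+\nu)}{2\lambda}\Big)^{\frac13}\Big]
\quad\text{and}\quad
\frac{\pi\lambda^2}{4}\Big[1+\Big(\frac32+o(1)\Big)\Big(\frac{4\log^2\lambda}{\lambda}\Big)^{\frac13}\Big],
\end{align*}
respectively. To this accuracy, no perturbation of size $\varepsilon$ leads to an earlier onset. We also identify the horizontal wave number of the emerging pattern. As far as we know, no asymptotic law for the nonlinear onset time had been proved in either model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we consider a deep layer of fluid at rest whose floor is brought to a higher temperature at time $t=0$. Let $(x,z)\in\Omega:=(\mathbb R/\Lambda\mathbb Z)^2\times(0,\infty)$. In units in which the thermal diffusivity and the imposed buoyancy are equal to one, the equations are
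\begin{align}\label{sys}
\begin{cases}
m(\partial_tu+u\cdot\nabla u-\nu\Delta u)+(1-m)u+\nabla p=\rho\,{\bf e}_3,\qquad \nabla\cdot u=0,\\
\partial_t\rho+u\cdot\nabla\rho=\Delta\rho,\\
(mu_h,w,\rho)|_{z=0}=(0,0,1).
\end{cases}
\end{align}
Here $u=(u_h,w)\in\mathbb R^2\times\mathbb R$ is the velocity, $\rho$ is the temperature, $\nu>0$ is the Prandtl number, and $m\in\{0,1\}$. The case $m=1$ is the Boussinesq system with a non-slip wall. The case $m=0$ is Darcy convection; with $z$ pointing downwards, it is the standard model for carbon dioxide dissolving into a saline aquifer.

Pure conduction is described by the solution $u=0$, $\rho=\rho_s$, where
\begin{align*}
\rho_s(t,z)={\rm erfc}\Big(\frac{z}{2\sqrt t}\Big),\qquad g(t,z):=-\partial_z\rho_s=(\pi t)^{-\frac12}\e^{-\frac{z^2}{4t}} .
\end{align*}
The perturbation $(u,\theta)$, with $\theta=\rho-\rho_s$, solves
\begin{align}\label{pert}
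\begin{cases}
m(\partial_tu+u\cdot\nabla u-\nu\Delta u)+(1-m)u+\nabla p=\theta\,{\bf e}_3,\qquad \nabla\cdot u=0,\\
\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+gw,\\
(mu_h,w,\theta)|_{z=0}=0,\qquad (u,\theta)|_{t=0}=v_{in}:=(u_{in},\theta_{in}).
\end{cases}
\end{align}
We detect convection through the Nusselt number, that is, the vertical heat flux averaged in $x$ and integrated over the depth:
\begin{align*}
\Nus(t)=\Lambda^{-2}\int_\Omega(w\rho-\partial_z\rho)=1+\Lambda^{-2}\int_\Omega w\theta .
\end{align*}
It equals $1$ for pure conduction. Given a level $\Nus_0>1$, the \emph{onset time} is
\begin{align*}
t_{\rm on}=\inf\{t>0:\ \Nus(t)\ge \Nus_0\}.
\end{align*}

The stability of $\rho_s$ has been studied since the 1960s, and it underlies Howard's picture \cite{Howard} of turbulent convection. The difficulty is that the background depends on time. Lick \cite{Lick} and Currie \cite{Currie} froze the profile and computed eigenvalues. Foster \cite{Foster} integrated the linearized equations numerically until a prescribed amplification was reached, and Gresho and Sani \cite{GS} compared the two approaches. Homsy \cite{Homsy} used the energy method to find an initial period of stability. Random forcing was considered by Jhaveri and Homsy \cite{JH}, and optimal linear perturbations were computed by Kerr and Gumm \cite{KG}.

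For Darcy convection, the corresponding linear and energy computations can be found in \cite{Calt,EPP,RHTO,Rapaka,SR}. Daniel, Tilton and Riaz \cite{DTR} showed numerically that the first instant of linear growth depends on the perturbation and on the norm used to measure it. They also fitted empirical formulas for the optimal amplification and wave number over a finite range of times. Tilton and Riaz \cite{TR} computed the time of nonlinear onset by a numerical expansion in the amplitude. The validity of frozen-time analysis for diffusing layers is still being discussed, see for instance \cite{NV}. Rigorous nonlinear instability theorems are available for \emph{steady} unstable stratifications \cite{HG,JJN}, but they rely on an exponentially growing mode. In the present problem the growth rate tends to zero, and every fixed wave number is eventually damped.

These works lead to the following question.

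\smallskip
{\it Given a perturbation of size $\varepsilon\ll1$, find the time $t_{\rm on}(\varepsilon)$ and the wave number at which convection starts, and decide to what extent they depend on the shape of the perturbation and on the detection level.}
\smallskip

Our goal is to answer it in the limit $\varepsilon\to0$. To state the result, we need some notation.

All integrals over $\Omega$ are taken per unit area, with the measure $\Lambda^{-2}{\rm d}x\,{\rm d}z$, and $\|\cdot\|$ is the $L^2$ norm. Let $\mathbb P$ be the Leray projection. The energy space $X$ consists of the pairs $v=(u,\theta)\in L^2$ with $u=\mathbb Pu$ if $m=1$, and with $u=\mathbb P(\theta{\bf e}_3)$ if $m=0$. Norms, inner products and derivatives of such a pair always refer to $(mu,\theta)$. Thus $\|v\|^2=m\|u\|^2+\|\theta\|^2$, and $\|u\|\le\|v\|$ in both cases.

By a \emph{weak solution} we mean a distributional solution of \eqref{pert} in $C_w([0,\infty);X)\cap L^2_{\rm loc}([0,\infty);H^1_0)$ such that
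\begin{align}\label{SEI}
\tfrac12\|\theta\|^2\Big|_s^t+\int_s^t\|\nabla\theta\|^2\le\int_s^t\langle gw,\theta\rangle,\qquad
\tfrac m2\|u\|^2\Big|_s^t+m\nu\int_s^t\|\nabla u\|^2\le m\int_s^t\langle w,\theta\rangle
\end{align}
for $s=0$ and almost every $s>0$, and all $t\ge s$. Such solutions are given by Leray's construction; see \cite{FKS} for this form of the energy inequality in unbounded domains. Every strong solution belongs to this class.

Fix $N\ge6$ and set $\|\varphi\|_*^2=\|\nabla\varphi\|^2+\|\varphi\|^2+\|z\varphi\|^2$. A \emph{noise} is a centred Gaussian element $\zeta$ of $X$ whose law is invariant under horizontal translations and which satisfies
\begin{align}\label{noise}
\mathbb E\|\zeta\|^2\le1,\qquad \mathbb E|\langle\zeta,\varphi\rangle|^2\ge(\Lambda\|\varphi\|_*)^{-N}
\quad\text{for all complex }\varphi\in X\cap H^1_0\text{ with }\|\varphi\|=1.
\end{align}
An example is given in Lemma \ref{lem:noise}. Finally, let $\Sigma(t)=\int_0^t\sigma$, where
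\begin{align}\label{param}
\begin{aligned}
&m=1:&&\sigma(t)=(\pi t)^{-\frac14},&&\kappa=\tfrac{1+\nu}2,&&k_*=\Big(\frac3{1+\nu}\Big)^{\frac13}\pi^{-\frac1{12}}T^{-\frac14},\\
&m=0:&&\sigma(t)=(\pi t)^{-\frac12},&&\kappa=1,&&k_*=\Big(\frac{\log T}{4\sqrt\pi\,T}\Big)^{\frac13}.
\end{aligned}
\end{align}
The large parameter $T$ is tied to $\lambda:=\log(1/\varepsilon)$ by $\Sigma(T)=\lambda$. We record its value and define a relative delay $\tau$:
\begin{align*}
&m=1:\quad T=\pi^{\frac13}\Big(\frac{3\lambda}4\Big)^{\frac43},\quad \tau=3\Big(\frac{3(1+\nu)}{2\lambda}\Big)^{\frac13};
&&m=0:\quad T=\frac{\pi\lambda^2}4,\quad \tau=\frac32\Big(\frac{4\log^2\lambda}{\lambda}\Big)^{\frac13}.
\end{align*}

Our main result is the following.

\begin{theorem}\label{thm1}
Fix $m\in\{0,1\}$, $\nu>0$, $N\ge6$, $\Nus_0>1$ and $\eta\in(0,1)$, and let $\lambda\le\Lambda\le\lambda^N$. For all sufficiently small $\varepsilon$ we have:

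{\rm (i)} No early onset. Every weak solution with $\|v_{in}\|\le\lambda\varepsilon$ satisfies $\|(u,\theta)(t)\|\le\lambda^{-1}$ for $0\le t\le T(1+(1-\eta)\tau)$. In particular, $t_{\rm on}\ge T(1+(1-\eta)\tau)$.

{\rm (ii)} Onset from noise. Let $v_{in}=\varepsilon\zeta$, where $\zeta$ is a noise. With probability tending to one as $\varepsilon\to0$, every weak solution satisfies
\begin{align}\label{onset}
T\big(1+(1-\eta)\tau\big)\le t_{\rm on}\le T\big(1+(1+\eta)\tau\big),
\end{align}
and the projection $P_\eta$ onto the horizontal wave numbers with $\big||k|/k_*-1\big|>\eta$ satisfies
\begin{align}\label{ring}
\|P_\eta u(t_{\rm on})\|\le\eta\|u(t_{\rm on})\|,\qquad \|P_\eta\theta(t_{\rm on})\|\le\eta\|\theta(t_{\rm on})\|.
\end{align}

{\rm (iii)} Onset from nonnegative data. Let $m=0$ and $\theta_{in}=\varepsilon f(z)(1+\cos k\cdot x)$, where $0\le f\in L^2(0,\infty)$ is fixed and nonzero, $k\in\frac{2\pi}\Lambda\mathbb Z^2$, and $|k|/k_*\to1$. Then \eqref{onset} and \eqref{ring} hold for every weak solution.
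\end{theorem}

The proof is based on the following description of the optimal linear growth. Put
\begin{align}\label{S}
S=3\kappa k_*^2T=
\begin{cases}
\frac32\big(9(1+\nu)\big)^{\frac13}\pi^{-\frac16}\,T^{\frac12},&m=1,\\[2pt]
3(16\pi)^{-\frac13}\,T^{\frac13}(\log T)^{\frac23},&m=0,
\end{cases}
\qquad F(\alpha)=\frac13\Big(\frac2\alpha+\alpha^2\Big).
\end{align}
Note that $F\ge1$, with equality only at $\alpha=1$.

\begin{theorem}\label{thm2}
For $k\in\mathbb R^2$, let $G_k(T)$ be the norm of the solution operator, from time $0$ to time $T$, of the linearization of \eqref{pert} at horizontal wave number $k$. As $T\to\infty$,
\begin{align*}
\log\sup_kG_k(T)=\Sigma(T)-(1+o(1))S .
\end{align*}
Moreover, $\log G_k(T)=\Sigma(T)-(F(\alpha)+o(1))S$ for $|k|=\alpha k_*$, locally uniformly in $\alpha\in(0,\infty)$.
\end{theorem}

\begin{remark}
The first two terms of $t_{\rm on}$ depend neither on $\Nus_0$ nor on the covariance of the noise, and random data are as fast as the optimal ones to this order. The leading term is independent of the viscosity. For $m=0$, the relation $\Sigma(T)=\lambda$ says that convection starts when the dissolved mass $\int_0^\infty\rho_s\,{\rm d}z$ reaches $(1+o(1))\log(1/\varepsilon)$. It was pointed out in \cite{DTR} that linearly optimal perturbations can be physically inadmissible. For bounded $f$, the data in {\rm (iii)} satisfy $0\le\rho\le1$, so this constraint does not change the two terms.
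\end{remark}

\begin{remark}
The onset does not occur at a fixed value of the Rayleigh number based on the thickness $\sqrt{\pi t}$ of the layer. For $m=1$ this number is $(\pi t_{\rm on})^{3/2}/\nu\sim\frac{9\pi^2}{16\nu}\lambda^2$, and for $m=0$ it is $(\pi t_{\rm on})^{1/2}\sim\frac\pi2\lambda$.
\end{remark}

\begin{remark}
The expansion proceeds in small powers of $1/\log(1/\varepsilon)$, so it should not be read as a numerical formula at laboratory amplitudes. We measure the heat flux in the bulk. The first minimum of the flux through the wall, which is the criterion in \cite{DTR}, is not studied here.
\end{remark}

\section{Sketch and main ideas of the proof}

\subsection{Instability mechanism and key ideas}
At large times the fastest growing motions are narrow vertical columns. They see only the largest temperature gradient, which is at the wall, and they grow at almost the rate $\sigma(t)$. There are two losses. A column has to close up inside the heated layer, and it diffuses horizontally. When the time is frozen, the first loss is the ground state energy of a harmonic oscillator on the half-line. The resulting growth rate is
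\begin{align}\label{rate}
\sigma(t)-\frac{3\sigma(t)}{2(1+m)|k|\sqrt t}-\kappa|k|^2 .
\end{align}
Formal reductions of this type are classical for short Taylor--G\"ortler vortices \cite{Hall}. Theorem \ref{thm2} says that one should integrate \eqref{rate} in time at fixed $k$, and maximize in $k$ afterwards. The order matters: $k_*$ exceeds the maximizer of \eqref{rate} at time $T$ by the factor $4^{1/3}$ if $m=1$, and by $(\frac13\log T)^{1/3}$ if $m=0$.

Three points have to be addressed.

First, the estimates for the frozen operator must be transferred to the evolution. For upper bounds near Couette flow, this is done in \cite{CWZ} by freezing the coefficients on successive time intervals. We also need a matching lower bound for an operator which is not self-adjoint. We freeze at every instant, and show that a cone around an explicit approximate ground state is invariant, in the manner of the cone conditions of \cite{MPS}.

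Second, freezing fails at early times, when the layer is thinner than the wavelength. One has to show that the growing mode can be reached from time $0$ at a cost $\e^{o(S)}$. This is a quantitative backward uniqueness statement for the adjoint system. For $m=0$ it follows from positivity. For $m=1$, the usual Dirichlet quotient \cite{BT} loses too much. However, the weight which symmetrizes the adjoint system is $g$, and $g$ is a heat kernel. We can therefore use a version of Poon's frequency function \cite{Poon}.

Third, weak solutions must be followed until the convective flux is of order one. A bootstrap of the type used in \cite{GuoS} reaches the amplitude $\lambda^{-M}$. After that, as in \cite{BGS}, we use that the energy cannot grow much faster than the unstable mode, and we test the equation against a single frozen field. The random signs of the Fourier modes keep the gradient of this field small.

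\subsection{Energy functionals}
From now on $n=1+m$. The constants $C,c>0$ may depend on the fixed parameters, and $o(\cdot)$ refers to $T\to\infty$. Inner products are linear in the first argument. A \emph{$k$-mode} is a function of the form $f(z)\e^{\ii k\cdot x}$, and $v_k$ is the $k$-mode in the Fourier expansion of $v$. For $m=0$, a $k$-mode with $k\ne0$ satisfies
\begin{align*}
w=\mathcal R\theta,\qquad \mathcal R=|k|^2(|k|^2-\partial_z^2)^{-1},
\end{align*}
where the inverse is taken with the Dirichlet condition.

We use the unknown
\begin{align*}
v=(u,\xi),\qquad \xi=\mu(t)\theta,\qquad \mu(t)=\max\{1,\pi t\}^{\frac m4},
\end{align*}
so that $v(0)=v_{in}$ and $\mu=\sigma^{-m}$ for $t\ge1$. Let $q=1-\e^{-z^2/(4t)}$. For $t\ge1$ and test fields $v'\in X\cap H^1_0$, the system \eqref{pert} reads
\begin{align}\label{weak}
\langle\partial_tv,v'\rangle=\sigma\langle v,v'\rangle-\cB(v,v')+\frac m{4t}\langle\xi,\xi'\rangle-\langle u\cdot\nabla v,v'\rangle,
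\end{align}
where
\begin{align*}
\cB(v,v')=\sigma\big[\langle u_h,u_h'\rangle+\langle\xi-w,\xi'-w'\rangle+\langle qw,\xi'\rangle\big]+m\nu\langle\nabla u,\nabla u'\rangle+\langle\nabla\xi,\nabla\xi'\rangle .
\end{align*}
For $m=1$ this is checked by expanding the bracket. For $m=0$ one uses $\langle\xi-w,\xi'\rangle=\langle\xi{\bf e}_3-u,\xi'{\bf e}_3-u'\rangle$, which holds because $\mathbb P$ is an orthogonal projection. We set
\begin{align*}
\cD(v)=\re\cB(v,v)=\sigma\cQ(v)+m\nu\|\nabla u\|^2+\|\nabla\xi\|^2,\qquad \cQ(v)=\|u-\xi{\bf e}_3\|^2+\re\langle qw,\xi\rangle .
\end{align*}
The pointwise identities
\begin{align*}
|\xi-w|^2+q\,\re(w\bar\xi)=\big(1-\tfrac q2\big)|\xi-w|^2+\tfrac q2\big(|w|^2+|\xi|^2\big)=\big|\xi-w+\tfrac q2w\big|^2+\big(q-\tfrac{q^2}4\big)|w|^2
\end{align*}
give
\begin{align}
\cQ(v)&\ge\tfrac12\|u-\xi{\bf e}_3\|^2+\tfrac12\|q^{\frac12}\xi\|^2,\label{Q1}\\
\cQ(v)&\ge\|u_h\|^2+\int\big(q-\tfrac{q^2}4\big)|w|^2.\label{Q2}
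\end{align}
In particular $\cQ\ge0$. With $c_0=\min\{1,\nu\}$, we deduce from \eqref{SEI} that
\begin{align}\label{en}
\frac12\frac{d}{dt}\|v\|^2+c_0\|\nabla v\|^2\le\bar\sigma\|v\|^2,\qquad
\bar\sigma(t)=\begin{cases}Ct^{-\frac12},&t<1,\\ \sigma(t)+\frac1{4t},&t\ge1,\end{cases}
\end{align}
in the same integrated sense as \eqref{SEI}. The same inequality holds for the linearized system, whose solutions therefore satisfy
\begin{align}\label{crude}
\|v(t)\|\le CT^{\frac14}\e^{\Sigma(t)-\Sigma(s)}\|v(s)\|,\qquad 0\le s\le t\le2T.
\end{align}

\section{Estimates for the frozen linearized system}

Fix $R\ge2$. In this section and the next one, estimates are uniform in the range
\begin{align}\label{range}
|k|=\alpha k_*,\quad R^{-1}\le\alpha\le R,\qquad t_0\le t\le2T,\quad t_0:=k_*^{-2}\log T .
\end{align}
We introduce
\begin{align*}
\beta=\frac1{|k|\sqrt t},\qquad \ell=\sqrt{\beta t},\qquad d=\sigma\beta,\qquad d_1=\frac{3d}{2n}+\kappa|k|^2 .
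\end{align*}
Thus $|k|\ell=\beta^{-1/2}$, and \eqref{rate} equals $\sigma-d_1$. It follows from \eqref{param} and \eqref{S} that
\begin{align}\label{small}
\beta=o(1),\quad t^{-1}=o(d),\quad |k|^2=o(\sigma),\quad m|k|^2\le Cd,\quad \Sigma(2t_0)+\log T=o(S).
\end{align}
In particular $d_1=o(\sigma)$ and $\beta|k|^2=o(d)$. Let
\begin{align*}
I=\{t:\ |\Sigma(t)-\Sigma(T)|\le4S\}.
\end{align*}
Then $t=(1+o(1))T$ on $I$. We integrate $d$ explicitly, using $t_0=o(T)$ if $m=1$ and $\log(T/t_0)=(\frac13+o(1))\log T$ if $m=0$. This gives, for $t\in I$,
\begin{align}\label{ints}
\int_{t_0}^t\frac{3d}{2n}=\Big(\frac2{3\alpha}+o(1)\Big)S,\qquad \int_{t_0}^td_1=(F(\alpha)+o(1))S,\qquad \int_{t_0}^{T/2}d\ge cS .
\end{align}

\subsection{The approximate ground state}
Let $\phi(y)=(2/\pi)^{1/4}y\,\e^{-y^2/4}$. This is the normalized ground state of $-\partial_y^2+y^2/4$ on $(0,\infty)$ with the Dirichlet condition. The first two eigenvalues are $\frac32$ and $\frac72$. Define
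\begin{align*}
W^0=\ell^{-\frac12}\phi(z/\ell)\e^{\ii k\cdot x},\qquad W=(1-\e^{-|k|z})W^0,\qquad U=\big(\ii k|k|^{-2}\partial_zW,\ W\big).
\end{align*}
The field $U$ is divergence free and vanishes at $z=0$. We put $\widetilde\Psi=(U,W)$ if $m=1$, $\widetilde\Psi=(\mathbb P(W{\bf e}_3),W)$ if $m=0$, and
\begin{align*}
\Psi=\Psi_k(t)=\widetilde\Psi/\|\widetilde\Psi\|,\qquad v^\perp=v-\langle v,\Psi\rangle\Psi\quad\text{for a $k$-mode }v .
\end{align*}

\begin{lemma}\label{lem:Psi}
We have $\|\widetilde\Psi\|^2=n+o(1)$ and, for $2\le p\le\infty$,
\begin{gather}
\cQ(\Psi)\le\Big(\frac3{2n}+o(1)\Big)\beta,\qquad \cD(\Psi)\le d_1+o(d),\label{Psi1}\\
\|\partial_t\Psi\|\le Ct^{-1},\quad \|z^2\xi_\Psi\|\le C\beta t,\quad \|\Delta\Psi\|\le C|k|^2,\quad \|\nabla\Psi\|_{W^{1,p}}\le C|k|\ell^{\frac1p-\frac12}.\label{Psi2}
\end{gather}
Moreover, every $k$-mode $r\in X\cap H^1_0$ satisfies
\begin{align}\label{skew}
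\big|\cB(\Psi,r)-\overline{\cB(r,\Psi)}\big|\le C\sigma\beta^{\frac34}\cQ(r)^{\frac12}.
\end{align}
\end{lemma}

\begin{proof}
Since $\phi(0)=0$ and $\ell^{-1}=\beta^{1/2}|k|$, we have for $0\le j\le3$
\begin{align*}
|\partial_z^j(W-W^0)|\le C\ell^{-\frac12}\beta^{\frac12}|k|^j\e^{-\frac{|k|z}2},\qquad
\|\partial_z^j(W-W^0)\|\le C\beta^{\frac34}|k|^j,\qquad \|\partial_z^jW^0\|\le C\beta^{\frac j2}|k|^j .
\end{align*}
Also $\|\partial_z^jW\|_{L^p}\le C|k|^j\ell^{1/p-1/2}$. The function $t\partial_tW$ has the same form as $W$, with $\phi$ replaced by $-\frac18\phi-\frac14y\phi'$. These facts give $\|\widetilde\Psi\|^2=n+o(1)$, the bounds \eqref{Psi2}, and $\|\partial_z\Psi\|^2\le C\beta|k|^2$. Since $q\le z^2/(4t)$, they also give $\|qW\|\le C\beta$ and
\begin{align*}
\|U_h\|^2+\int q|W|^2\le\beta\int_0^\infty\Big(|\phi'|^2+\frac{y^2}4\phi^2\Big){\rm d}y+o(\beta)=\Big(\frac32+o(1)\Big)\beta .
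\end{align*}
For $m=1$ the left side is $\cQ(\widetilde\Psi)$. For $m=0$ we use
\begin{align*}
\|W{\bf e}_3-\mathbb P(W{\bf e}_3)\|\le\|W{\bf e}_3-U\|=\|U_h\|,\qquad \|W-\mathcal RW\|\le|k|^{-2}\|\partial_z^2W\|\le C\beta^{\frac34},
\end{align*}
which show that $\cQ(\widetilde\Psi)$ exceeds the left side by at most $C\beta^{7/4}$. This proves the first bound in \eqref{Psi1}. The remaining terms of $\cD(\Psi)$ add up to $\kappa|k|^2+o(m|k|^2)+O(\beta|k|^2)$, so the second bound follows from \eqref{small}.

Finally,
\begin{align*}
\cB(\Psi,r)-\overline{\cB(r,\Psi)}=\sigma\langle q(w_\Psi-\xi_\Psi),\xi_r\rangle+\sigma\langle q\xi_\Psi,\xi_r-w_r\rangle .
\end{align*}
As $\|w_\Psi-\xi_\Psi\|\le C\beta^{3/4}$ and $\|q\xi_\Psi\|\le C\beta$, we obtain \eqref{skew} from \eqref{Q1}.
\end{proof}

\subsection{Coercivity}

\begin{proposition}\label{prop:coer}
Every $k$-mode $v\in X\cap H_0^1$ satisfies
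\begin{align}
\cD(v)&\ge(d_1-o(d))\|v\|^2+\tfrac d2\|v^\perp\|^2,\label{coer1}\\
\cD(v^\perp)&\ge d_1\|v^\perp\|^2+\tfrac13\sigma\cQ(v^\perp).\label{coer2}
\end{align}
If $|k'|\le|k|$, then every $k'$-mode satisfies $\cD(v)\ge(\frac3{2n}-o(1))d\|v\|^2$, where $d$ is computed with $k$.
\end{proposition}

\begin{proof}
Let $\|v\|=1$. We claim that
\begin{align}\label{Qlow}
\cQ(v)\ge\frac\beta n\Big(\frac32-o(1)+\|v^\perp\|^2\Big).
\end{align}
We may assume that $\cQ(v)\le3\beta$. Then $\|u_h\|+\|\xi-w\|=o(1)$ by \eqref{Q1}, and hence
\begin{align*}
n\|w\|^2=1+o(1),\qquad n|\langle w,W^0\rangle|^2=|\langle v,\Psi\rangle|^2+o(1)=1-\|v^\perp\|^2+o(1).
\end{align*}
Incompressibility gives $\|\partial_zw\|\le|k|\|u_h\|$. We insert this in \eqref{Q2}, substitute $z=\ell y$, and apply Lemma \ref{lem:osc} to get
\begin{align*}
\cQ(v)\ge\beta\Big[\Big(\frac52-o(1)\Big)\|w\|^2-|\langle w,W^0\rangle|^2\Big].
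\end{align*}
This proves \eqref{Qlow}. The inequality $\|\partial_zw\|\le|k|\|u_h\|$ also holds for $k'$-modes with $|k'|\le|k|$. So the same argument, applied to the vertical profile of $w$, gives the last assertion of the proposition.

Next, $m\nu\|u\|^2+\|\xi\|^2=\kappa+\frac m2(\nu-1)(\|u\|^2-\|\xi\|^2)$, and $\big|\|u\|^2-\|\xi\|^2\big|\le C\cQ(v)^{1/2}$ by \eqref{Q1}. Since $m|k|^2\le Cd$, Young's inequality yields
\begin{align}\label{Dlow}
\cD(v)\ge\sigma\cQ(v)+\kappa|k|^2-Cd\,\cQ(v)^{\frac12}\ge(1-\beta^{\frac12})\sigma\cQ(v)+\kappa|k|^2-C\beta^{\frac12}d .
\end{align}
Now \eqref{coer1} follows from \eqref{Qlow} and \eqref{Dlow}. If $v=v^\perp$, then \eqref{Qlow} says that $\frac{3d}{2n}\le(\frac35+o(1))\sigma\cQ(v)$, and \eqref{Dlow} gives \eqref{coer2}.
\end{proof}

\section{Growth estimates for the linearized system}

In this section $v$ is a $k$-mode which solves the linearized system. We also use the adjoint system, whose solutions $\varphi$ are characterized by $\frac d{dt}\langle v,\varphi\rangle=0$ for all such $v$. For $0<\delta\le\frac14$, define the cone
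\begin{align*}
\cC_\delta(t)=\{v:\ \|v^\perp\|\le\delta\|v\|\}.
\end{align*}

\subsection{The invariant cone}

\begin{lemma}\label{lem:cone}
In the range \eqref{range} we have
\begin{align}\label{up}
\frac12\frac d{dt}\|v\|^2\le\big(\sigma-d_1+o(d)\big)\|v\|^2-\frac d2\|v^\perp\|^2 .
\end{align}
Fix $\delta\in(0,\frac14]$ and let $T$ be large. If $v(s)\in\cC_\delta(s)$ and $t_0\le s\le t\le 2T$, then $v(t)\in\cC_\delta(t)$ and
\begin{align}\label{low}
\|v(t)\|\ge\frac12\|v(s)\|\exp\int_s^t\big(\sigma-d_1-o(d)\big).
\end{align}
The same statements hold for the adjoint system, with the direction of time reversed.
\end{lemma}

\begin{proof}
The bound \eqref{up} follows from \eqref{weak}, \eqref{coer1} and $t^{-1}=o(d)$. Write $v=a\Psi+r$ with $r=v^\perp$, and consider
\begin{align*}
\Phi=|a|^2-\|r\|^2=2|\langle v,\Psi\rangle|^2-\|v\|^2 .
\end{align*}
Since $\|\partial_t\Psi\|\le C/t$, we have
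\begin{align*}
\frac12\Phi'=\sigma\Phi-\re\cB(a\Psi+r,a\Psi-r)+O(t^{-1})\|v\|^2 .
\end{align*}
The symmetric part of the cross terms cancels. By \eqref{Psi1}, \eqref{coer2} and \eqref{skew},
\begin{align*}
\re\cB(a\Psi+r,a\Psi-r)&=|a|^2\cD(\Psi)-\cD(r)-\re\Big[a\big(\cB(\Psi,r)-\overline{\cB(r,\Psi)}\big)\Big]\\
&\le d_1\Phi+o(d)|a|^2-\tfrac13\sigma\cQ(r)+C\sigma\beta^{\frac34}|a|\cQ(r)^{\frac12}\le d_1\Phi+o(d)|a|^2 .
\end{align*}
Therefore
\begin{align}\label{Phi}
\frac12\Phi'\ge(\sigma-d_1)\Phi-o(d)\|v\|^2 .
\end{align}
Let $\gamma=\|r\|^2/\|v\|^2$, so that $\Phi/\|v\|^2=1-2\gamma$. As long as $\gamma\le\frac12$, the bounds \eqref{up} and \eqref{Phi} give
\begin{align*}
(1-2\gamma)'\ge(1-2\gamma)\gamma d-o(d).
\end{align*}
For large $T$ the right side is positive at $\gamma=\delta^2$, so the cone is invariant. In the cone we have $\frac12\|v\|^2\le\Phi\le\|v\|^2$. Hence \eqref{Phi} gives \eqref{low}, and shows in particular that a nonzero solution does not vanish there.

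For the adjoint system, $\cB(v,v')$ is replaced by $\overline{\cB(v',v)}$. This changes neither $\cD$ nor the left side of \eqref{skew}, so the same proof applies.
\end{proof}

\subsection{Upper bounds}
Given $\delta\in(0,\frac14]$, we call a $k$-mode solution \emph{selected} if $\big||k|/k_*-1\big|\le\delta$ and $v(T/2)\in\cC_\delta(T/2)$.

\begin{proposition}\label{prop:up}
Let $t\in I$. Uniformly in $k\in\mathbb R^2$,
\begin{align}\label{upall}
\|v(t)\|\le\e^{\Sigma(t)-(1-o(1))S}\|v(0)\| .
\end{align}
For $|k|=\alpha k_*$ as in \eqref{range}, the factor $1-o(1)$ can be replaced by $F(\alpha)-o(1)$. If $v$ is not selected, it can be replaced by $1+c_\delta$, where $c_\delta>0$ is independent of $k$ and $T$.
\end{proposition}

\begin{proof}
By \eqref{crude} and \eqref{small}, the growth on $[0,t_0]$ is at most $\e^{o(S)}$. For $R^{-1}\le\alpha\le R$, integrating \eqref{up} and using \eqref{ints} gives the factor $F(\alpha)-o(1)$. Suppose in addition that $v(T/2)\notin\cC_\delta(T/2)$. By invariance, $v$ is then outside the cone on all of $[t_0,T/2]$, and the last term of \eqref{up} adds $c\delta^2$ to this factor.

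For $|k|\le k_*/R$ we use the last assertion of Proposition \ref{prop:coer}, which gives the factor $\frac23R-o(1)$. For $|k|\ge Rk_*$ we use $\cD(v)\ge c_0|k|^2\|v\|^2$, which gives $c_0R^2/(3\kappa)-o(1)$. Both factors exceed $2$ when $R$ is large. Since $\inf_{|\alpha-1|\ge\delta}F(\alpha)>1$, all the statements follow.
\end{proof}

\subsection{Lower bound for the adjoint system}

\begin{proposition}\label{prop:adj}
Let $|k|=\alpha k_*$ be as in \eqref{range}, and put $Y=\Sigma(T)-F(\alpha)S$. Let $\varphi$ solve the adjoint system on $[0,T]$ with $\varphi(T)=\Psi_k(T)$. Then
\begin{align}\label{adj1}
\|\varphi(0)\|=\e^{Y+o(S)},\qquad \|\varphi(0)\|_*\le\e^{o(S)}\|\varphi(0)\| .
\end{align}
If $m=0$ and $0\le f\in L^2(0,\infty)$ is fixed and nonzero, then also
\begin{align}\label{adj2}
\langle f\e^{\ii k\cdot x},\varphi(0)\rangle\ge\e^{Y-o(S)} .
\end{align}
\end{proposition}

\begin{proof}
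Let $\vartheta=\mu\xi_\varphi$. In terms of $\psi=(u,\vartheta)$, the adjoint system is
\begin{align}\label{adj}
m(-\partial_tu-\nu\Delta u)+(1-m)u+\nabla p=g\vartheta\,{\bf e}_3,\qquad \nabla\cdot u=0,\qquad -\partial_t\vartheta=\Delta\vartheta+w,
\end{align}
with the boundary conditions of \eqref{pert}. For $m=1$, $u$ is the velocity component of $\varphi$. For $m=0$, it is an auxiliary field which does not enter the norm of $\psi$, and $w=\mathcal R(g\vartheta)$. We have $\psi(0)=\varphi(0)$ and $\|\varphi\|\le\|\psi\|\le CT^{1/4}\|\varphi\|$. Set $\mathcal M=\sup_{[0,T]}\|\psi\|$.

{\bf Step 1. The interval $[t_0,T]$.}
By Lemma \ref{lem:cone}, on this interval $\varphi(t)\in\cC_{1/4}(t)$ and $\log\|\varphi(t)\|=\int_t^T(\sigma-d_1)+o(S)$. The integrand is positive. Using \eqref{small}, \eqref{ints} and the adjoint form of \eqref{crude}, we find
\begin{align}\label{step1}
\mathcal M\le\e^{Y+o(S)},\qquad \|\varphi(t)\|=\e^{Y+o(S)}\quad\text{for }t_0\le t\le2t_0 .
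\end{align}
There is a time $s_0\in[t_0,2t_0]$ such that
\begin{align}\label{s0}
\cD(\varphi(s_0))\le2\sigma(s_0)\|\varphi(s_0)\|^2 .
\end{align}
Otherwise the energy identity would give $\|\varphi(t_0)\|\le\|\varphi(2t_0)\|$, which contradicts \eqref{low}.

{\bf Step 2. Polynomial bounds.}
Write \eqref{adj} as $-\partial_t\psi+\mathcal L\psi=h$, where $\mathcal L$ is the self-adjoint operator on $X$ with form $m\nu\|\nabla u\|^2+\|\nabla\vartheta\|^2$. Then $\|h\|\le\|\psi\|+\|g\vartheta\|$. For $t\ge1$ we have $\|g\vartheta\|\le\|\vartheta\|$. For all $t$, Hardy's inequality and $zg\le C$ give $\|g\vartheta\|\le C\|\partial_z\vartheta\|$. The Dirichlet quotient $\Gamma=\langle\mathcal L\psi,\psi\rangle/\|\psi\|^2$ satisfies
\begin{align*}
-\Gamma'=\frac{-2\|(\mathcal L-\Gamma)\psi\|^2+2\re\langle h,(\mathcal L-\Gamma)\psi\rangle}{\|\psi\|^2}\le\frac{\|h\|^2}{2\|\psi\|^2}\le C\big(1+\Gamma\,{\bf 1}_{t<1}\big).
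\end{align*}
Since $\Gamma(T)\le C$, we get $\Gamma\le CT$ and $|\frac d{dt}\log\|\psi\||\le CT$ on $[0,T]$. In particular $\psi$ never vanishes, and
\begin{align}\label{poly}
\|\nabla\psi(0)\|\le CT^{\frac12}\|\psi(0)\|,\qquad \|\psi(1/T)\|\le C\|\psi(0)\| .
\end{align}

Testing the equation with $\mathcal L\psi$ gives $\int_0^T\|\mathcal L\psi\|^2\le CT\mathcal M^2$. For $m=1$, the Stokes estimate $\|\nabla^2u\|\le C\|\mathbb P\Delta u\|$ holds for $k$-modes, with $C$ independent of $k$ by scaling. In both cases we obtain $|k|\|p\|\le\|\nabla p\|\le C(\|\mathcal L\psi\|+\|g\vartheta\|)$, and so $\int_0^T\|p\|\le T^C\mathcal M$. Let $\chi=\min\{z,j\}$ with $j\in\mathbb N$. Testing \eqref{adj} with $\chi^2u$ and $\chi^2\vartheta$, and using $\chi g\le C$, we have
\begin{align*}
-\frac m2\frac d{dt}\|\chi u\|^2+(1-m)\|\chi u\|^2&\le m\nu\|u\|^2+\big(2\|p\|+C\|\vartheta\|\big)\|\chi u\|,\\
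-\frac12\frac d{dt}\|\chi\vartheta\|^2&\le\|\vartheta\|^2+\|\chi u\|\|\chi\vartheta\| .
\end{align*}
We integrate these two inequalities in turn, starting from time $T$, and let $j\to\infty$. The result is
\begin{align}\label{weight}
\|z\psi(0)\|\le T^C\mathcal M .
\end{align}
By \eqref{step1}, \eqref{poly} and \eqref{weight}, the estimates \eqref{adj1} will follow from
\begin{align}\label{goal}
\|\psi(0)\|\ge\e^{-o(S)}\|\varphi(s_0)\| .
\end{align}

{\bf Step 3. The case $m=0$.}
We omit the factor $\e^{\ii k\cdot x}$. The final datum is nonnegative, and both $\mathcal R$ and $\e^{-t\mathcal L}$ preserve positivity. By Duhamel's formula, $\vartheta(0)\ge\e^{-s\mathcal L}\vartheta(s)\ge0$ for $0\le s\le T$. Jensen's inequality for the spectral measure of $\mathcal L$, together with \eqref{s0}, gives
\begin{align*}
\|\vartheta(0)\|\ge\e^{-s_0\Gamma(s_0)}\|\vartheta(s_0)\|\ge\e^{-2s_0\sigma(s_0)}\|\vartheta(s_0)\| .
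\end{align*}
Since $2s_0\sigma(s_0)=\Sigma(s_0)=o(S)$, this is \eqref{goal}.

The Dirichlet heat kernel on the half-line is at least $ct^{-3/2}zz'\e^{-(z^2+z'^2)/(4t)}$. As $|k|^2t_0\le R^2\log T$ and $1\le\ell(t_0)^2\le t_0$, we get $\e^{-t_0\mathcal L}f\ge T^{-C}W(t_0)$ pointwise. Hence
\begin{align*}
\langle f,\vartheta(0)\rangle\ge\langle\e^{-t_0\mathcal L}f,\vartheta(t_0)\rangle\ge T^{-C}\langle W(t_0),\vartheta(t_0)\rangle\ge\tfrac12T^{-C}\|\vartheta(t_0)\|,
\end{align*}
where the last step uses $\varphi(t_0)\in\cC_{1/4}(t_0)$. This proves \eqref{adj2}.

{\bf Step 4. The case $m=1$.}
The solution is smooth for $0<t<T$. Let $Z=\partial_t+\frac z{2t}\partial_z$. Since $\partial_tg=\partial_z^2g$ and $\partial_zg=-\frac z{2t}g$, we have
\begin{align*}
\frac d{dt}\int gf=\int g\,Zf\quad\text{for smooth }f,\qquad Z\vartheta=-g^{-1}\nabla\cdot(g\nabla\vartheta)-w .
\end{align*}
Define
\begin{align*}
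H=\|u\|^2+\int g|\vartheta|^2,\qquad E=\nu\|\nabla u\|^2+\int g|\nabla\vartheta|^2-2\re\int gw\bar\vartheta .
\end{align*}
Integration by parts gives
\begin{align}\label{H}
\frac12H'=\re\Big(\langle\partial_tu,u\rangle+\int g\,Z\vartheta\,\bar\vartheta\Big)=E .
\end{align}
Both $\partial_tu$ and $Z\vartheta$ vanish on the wall, and $Z\partial_z=\partial_zZ-\frac1{2t}\partial_z$. Therefore
\begin{align*}
\frac d{dt}\nu\|\nabla u\|^2&=2\|\partial_tu\|^2+2\re\int g\,\partial_tw\,\bar\vartheta,\\
\frac d{dt}\int g|\nabla\vartheta|^2&=2\int g|Z\vartheta|^2+2\re\int gw\,\overline{Z\vartheta}-\frac1t\int g|\partial_z\vartheta|^2,\\
\frac d{dt}\int gw\bar\vartheta&=\int g\Big(\partial_tw+\frac z{2t}\partial_zw\Big)\bar\vartheta+\int gw\,\overline{Z\vartheta}.
\end{align*}
Combining these identities, we find
\begin{align*}
E'=2\|\partial_tu\|^2+2\int g|Z\vartheta|^2-\frac1t\int g|\partial_z\vartheta|^2-\frac1t\re\int gz\,\partial_zw\,\bar\vartheta .
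\end{align*}
By \eqref{H} and the Cauchy--Schwarz inequality, the first two terms add up to at least $2E^2/H$. We also have $g\le\sigma^2$, $z\sqrt g\le C\sigma\sqrt t$ and $\|\partial_zw\|\le|k|\|u\|$, so that
\begin{align*}
2\Big|\int gw\bar\vartheta\Big|\le\sigma H,\qquad \int g|\partial_z\vartheta|^2\le E+\sigma H,\qquad \Big|\int gz\,\partial_zw\,\bar\vartheta\Big|\le C\sigma|k|\sqrt t\,H .
\end{align*}
We conclude that the frequency $tE/H$ is almost monotone:
\begin{align}\label{freq}
\frac d{dt}\Big(\frac{tE}H\Big)\ge-\sigma\big(1+C|k|\sqrt t\big).
\end{align}

At time $s_0$ we have $H\ge\|u\|^2\ge c\|\varphi\|^2$, because $\varphi\in\cC_{1/4}$ and $\|u_\Psi\|^2=\frac12+o(1)$. Hence \eqref{s0} gives $E\le\cD(\varphi)+\sigma H\le C\sigma H$ at that time. Integrating \eqref{freq} backwards from $s_0$, we obtain $tE/H\le Ct_0^{3/4}(\log T)^{1/2}$ on $(0,s_0]$. By \eqref{H},
\begin{align*}
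\log\frac{H(s_0)}{H(1/T)}\le Ct_0^{\frac34}(\log T)^{\frac32}\le CT^{\frac38}(\log T)^{\frac94}=o(S).
\end{align*}
Since $H(1/T)\le CT^{1/2}\|\psi(1/T)\|^2$, the bound \eqref{goal} follows from \eqref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
At time $T$, the norms of $(u,\theta)$ and of $v$ differ by a factor at most $CT^{1/4}=\e^{o(S)}$. The upper bounds are therefore contained in Proposition \ref{prop:up}. For the lower bounds, take $v(0)=\varphi(0)/\|\varphi(0)\|$. Then $\|v(T)\|\ge|\langle v(T),\varphi(T)\rangle|=\|\varphi(0)\|$, and Proposition \ref{prop:adj} applies.
\end{proof}

\section{Nonlinear interactions}

In this section $\lambda=\Sigma(T)$ and $\lambda\le\Lambda\le\lambda^N$. Note that $\lambda\le T\le\lambda^2$ for large $T$. We let $v$ be a weak solution with $\|v_{in}\|\le\lambda\e^{-\lambda}$, and we let $\vl$ be the solution of the linearized system with the same data.

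\subsection{The small amplitude stage}

\begin{proposition}\label{prop:small}
There is $M=M(N)\ge2$ such that the following holds for large $T$. Let $t_1\in I$, and assume that
\begin{align}\label{b}
\|\vl(t)\|\le b(t):=3\lambda^{-M}\e^{\frac12(\Sigma(t)-\Sigma(t_1))}\quad\text{for }0\le t\le t_1 .
\end{align}
Then $\|v(t)-\vl(t)\|\le\lambda^{-1}b(t)$ for $0\le t\le t_1$.
\end{proposition}

\begin{proof}
In this proof, the exponents $C$ in $\lambda^C$ depend only on $N$. We argue by induction on the integer $j<t_1$. Suppose that the conclusion holds on $[0,j]$, which is true for $j=0$. Then $\|v\|\le2b$ on $[0,j]$. Since $b(i+1)\le Cb(i)$, the inequality \eqref{en} gives
\begin{align}\label{unit}
\sup_{[i,i+1]}\|v\|^2+\int_i^{i+1}\|\nabla v\|^2\le Cb(i)^2,\qquad i=0,\dots,j,
\end{align}
with $C$ independent of $j$. Let $t\le\min\{j+1,t_1\}$.

Let $\Pi$ be the projection onto the modes with $c_0|k|^2\le2$. There are at most $C\Lambda^2$ such modes, so $\|\Pi f\|_{L^\infty}\le C\Lambda\|f\|_{H^1}$ and
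\begin{align}\label{tri}
|\langle u\cdot\nabla v,\Pi f\rangle|\le C\Lambda\|v\|\|\nabla v\|\|f\|_{H^1}.
\end{align}
Thus $\Pi(u\cdot\nabla v)$ belongs to $L^2_{\rm loc}H^{-1}$, and the usual energy identities hold for $\Pi v$ and for $r=\Pi(v-\vl)$. By \eqref{tri} and Young's inequality,
\begin{align*}
\frac12\frac d{dt}\|r\|^2\le\big(\bar\sigma+T^{-1}\big)\|r\|^2+C\Lambda^2T\|v\|^2\|\nabla v\|^2,\qquad r(0)=0 .
\end{align*}
Gronwall's inequality and \eqref{unit} give
\begin{align*}
\|r(t)\|^2\le\lambda^C\sum_{0\le i<t}\e^{2(\Sigma(t)-\Sigma(i))}b(i)^4\le\lambda^Cb(t)^4 .
\end{align*}

For $h=(1-\Pi)v$, we subtract the energy identities for $\Pi v$ from \eqref{SEI}. The linear terms do not couple different wave numbers. Hence, in the integrated sense,
\begin{align*}
\frac12\frac d{dt}\|h\|^2+c_0\|\nabla h\|^2\le\bar\sigma\|h\|^2+C\Lambda\|v\|\|v\|_{H^1}^2 .
\end{align*}
Here $c_0\|\nabla h\|^2\ge2\|h\|^2$, while $\bar\sigma\le2$ for $t\ge1$. It follows that $\|h(t)\|^2\le C\|v_{in}\|^2+\lambda^Cb(t)^3$. In the same way, $\|(1-\Pi)\vl(t)\|\le C\|v_{in}\|$.

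Finally, $b(0)=\e^{-(\frac12+o(1))\lambda}$, so $\|v_{in}\|\le b(0)^{3/2}\le b(t)^{3/2}$. Altogether,
\begin{align*}
\|v(t)-\vl(t)\|\le\lambda^Cb(t)^{\frac32}\le2\lambda^{C-\frac M2}b(t),
\end{align*}
which closes the induction if $M$ is large.
\end{proof}

\subsection{The last stage before onset}
We fix $M$ as above and put $\ell_*=(\sqrt T/k_*)^{1/2}$.

\begin{proposition}\label{prop:last}
Fix $0<\delta\le\frac1{20}$. Let $t_1\in I$ be such that \eqref{b} holds and $\|\vl(t_1)\|=\lambda^{-M}$. Let $V=\sum_ka_k\Psi_k(t_1)$ be real, where the sum runs over $\big||k|/k_*-1\big|\le\delta$. Assume that
\begin{align}\label{V}
\|V\|=1,\qquad \langle\vl(t_1),V\rangle\ge(1-\delta^2)\lambda^{-M},\qquad \|\nabla V\|_{L^\infty}\le T^{\frac1{100}}k_*\ell_*^{-\frac12}.
\end{align}
Then, for large $T$,
\begin{align*}
0\le\Sigma(t_{\rm on})-\Sigma(t_1)\le C\log\lambda,\qquad \|v(t_{\rm on})-AV\|\le2\delta A\quad\text{for some }A>0 .
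\end{align*}
\end{proposition}

\begin{proof}
Let $A(t)=\lambda^{-M}\e^{\Sigma(t)-\Sigma(t_1)}$, and define $t_2$ by $\sigma(T)^mA(t_2)^2=8\,\Nus_0$. Then $\Sigma(t_2)-\Sigma(t_1)\le C\log\lambda$, and so $t_2=(1+o(1))T$. We apply \eqref{en} from admissible times increasing to $t_1$, and use Proposition \ref{prop:small} at those times. This gives
\begin{align}\label{vA}
\|v(t)\|\le(1+o(1))A(t)\quad\text{on }[t_1,t_2],\qquad \langle v(t_1),V\rangle\ge(1-\delta^2-o(1))A(t_1).
\end{align}

For the modes of $V$ we have $\beta\le CT^{-1/6}$ and $|k|^2\le C\sigma T^{-1/6}\log T$. We move the derivatives in $\cB$ onto $V$, and use \eqref{Q1}, Lemma \ref{lem:Psi} and $q\le z^2/(4t)$. On $[t_1,t_2]$ this yields
\begin{align*}
|\cB(v,V)|\le C\Big(\sigma\|u_V-\xi_V{\bf e}_3\|+\sigma\|q\xi_V\|+\|\Delta V\|\Big)\|v\|\le C\sigma T^{-\frac1{12}}\|v\| .
\end{align*}
Moreover, $|\langle u\cdot\nabla v,V\rangle|=|\langle v,u\cdot\nabla V\rangle|\le\|\nabla V\|_{L^\infty}\|v\|^2$. Taking $v'=V$ in \eqref{weak}, we obtain
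\begin{align*}
\Big|\frac d{dt}\frac{\langle v,V\rangle}{A}\Big|\le C\sigma T^{-\frac1{12}}+C\|\nabla V\|_{L^\infty}A .
\end{align*}
The integral of the right side over $[t_1,t_2]$ is at most
\begin{align*}
CT^{-\frac1{12}}\log\lambda+CT^{\frac1{100}}k_*\ell_*^{-\frac12}\sigma(T)^{-1-\frac m2}.
\end{align*}
Since $k_*\ell_*^{-1/2}=k_*^{5/4}T^{-1/8}$, the second term is $O(T^{\frac1{100}-\frac1{16}})$ if $m=1$, and $O(T^{\frac1{100}-\frac1{24}}\log T)$ if $m=0$. Thus $\langle v,V\rangle\ge(1-\delta^2-o(1))A$ on $[t_1,t_2]$. Together with \eqref{vA}, this gives
\begin{align}\label{close}
\|v(t)-A(t)V\|^2\le(2\delta^2+o(1))A(t)^2\le4\delta^2A(t)^2,\qquad t_1\le t\le t_2 .
\end{align}

Recall that $\Nus-1=\mu^{-1}\langle w,\xi\rangle$. On $[0,t_1]$ we have $|\Nus-1|\le\|v\|^2=o(1)$, so $t_{\rm on}\ge t_1$. On the other hand, $\langle w_V,\xi_V\rangle=\frac1n+o(1)$. Hence \eqref{vA} and \eqref{close} imply
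\begin{align*}
\Nus(t_2)-1\ge\sigma(t_2)^mA(t_2)^2\Big(\frac12-4\delta-o(1)\Big)\ge2\,\Nus_0 .
\end{align*}
Therefore $t_{\rm on}\le t_2$, and \eqref{close} holds at $t=t_{\rm on}$.
\end{proof}

\section{Proof of the main result}

We now prove Theorem \ref{thm1}. A direct computation gives $T\sigma(T)\tau=(1+o(1))S$. Hence, for bounded $s$,
\begin{align}\label{tauS}
\Sigma\big(T(1+s\tau)\big)=\lambda+(s+o(1))S .
\end{align}
Let $\|v_{in}\|\le\lambda\e^{-\lambda}$. At times before $I$, that is, for $\Sigma(t)\le\lambda-4S$, the bound \eqref{crude} gives
\begin{align}\label{early}
\|\vl(t)\|\le\lambda^C\e^{\Sigma(t)-\lambda}\le\lambda^C\e^{-S}\e^{\frac12(\Sigma(t)-\lambda-2S)} .
\end{align}
So \eqref{b} holds at these times whenever $\Sigma(t_1)\le\lambda+2S$. For $t\in I$, summing \eqref{upall} over the modes gives
\begin{align}\label{late}
\|\vl(t)\|\le\e^{\Sigma(t)-\lambda-(1-o(1))S}.
\end{align}

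\subsection{Absence of early onset}
Take $t_1=T(1+(1-\eta)\tau)$. By \eqref{tauS}, the right side of \eqref{late} equals $\e^{\Sigma(t)-\Sigma(t_1)-(\eta-o(1))S}$. Together with \eqref{early}, this proves \eqref{b}. By Proposition \ref{prop:small}, $\|(u,\theta)\|\le\|v\|\le6\lambda^{-M}\le\lambda^{-1}$ on $[0,t_1]$. This is (i).

\subsection{Growth of the selected modes}
Let $\delta=\min\{\eta/4,1/20\}$. Since $\Lambda k_*\to\infty$, there is a lattice vector $k_0$ with $|k_0|/k_*\to1$. In case (iii) we take the given one. Let $\varphi$ be the adjoint solution of Proposition \ref{prop:adj} for $k_0$. We claim that
\begin{align}\label{seed}
\|v_{in}\|\le\lambda\varepsilon,\qquad \|\vl_{k_0}(T)\|\ge|\langle v_{in},\varphi(0)\rangle|\ge\e^{-(1+o(1))S}.
\end{align}
In case (iii) this follows from \eqref{adj2}. In case (ii), $\langle\zeta,\varphi(0)\rangle$ is a centred complex Gaussian variable. Its real or its imaginary part carries at least half of its variance. So, with probability at least $1-C\lambda^{-1}$, its modulus is at least $\lambda^{-1}$ times its standard deviation. By \eqref{noise} and \eqref{adj1}, this standard deviation is at least $\e^{\lambda-(1+o(1))S}$. Also $\|\zeta\|\le\lambda$ with probability at least $1-\lambda^{-2}$. Thus \eqref{seed} holds with probability $1-o(1)$, and we assume it from now on.

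Let $\mathcal G$ be the set of $k$ for which $\vl_k$ is selected. By Proposition \ref{prop:up},
\begin{align}\label{bad}
\Big\|\sum_{k\notin\mathcal G}\vl_k(t)\Big\|\le\lambda\,\e^{\Sigma(t)-\lambda-(1+c_\delta)S},\qquad t\in I .
\end{align}
Comparing this with \eqref{seed}, we see that $k_0\in\mathcal G$. By \eqref{low},
\begin{align}\label{good}
\|\vl_k(t)\|\ge\tfrac12\e^{(1-o(1))(\Sigma(t)-\Sigma(s))}\|\vl_k(s)\|,\qquad k\in\mathcal G,\quad T/2\le s\le t\le2T .
\end{align}
Let $t_1$ be the first time at which $\|\vl\|=\lambda^{-M}$. The estimates \eqref{early} and \eqref{late} bound it from below, while \eqref{seed} and \eqref{good} bound it from above. We obtain
\begin{align}\label{t1}
\Sigma(t_1)=\lambda+(1+o(1))S .
\end{align}
For $t\in I$ with $t\le t_1$, the selected modes have total norm at most $\frac23b(t)$ by \eqref{good}. The other modes have total norm $o(b(t))$ by \eqref{bad} and \eqref{t1}. In view of \eqref{early}, the hypothesis \eqref{b} holds.

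Define
\begin{align*}
V=\frac{\widetilde V}{\|\widetilde V\|},\qquad \widetilde V=\sum_{k\in\mathcal G}\big\langle\vl(t_1),\Psi_k(t_1)\big\rangle\Psi_k(t_1).
\end{align*}
This field is real, because $\Psi_{-k}=\overline{\Psi_k}$ and $\mathcal G=-\mathcal G$. The selected modes lie in $\cC_\delta(t_1)$, and the others are negligible at time $t_1$. Hence
\begin{align*}
\langle\vl(t_1),V\rangle=\|\widetilde V\|\ge\big(\sqrt{1-\delta^2}-o(1)\big)\lambda^{-M}\ge(1-\delta^2)\lambda^{-M}.
\end{align*}

\subsection{The gradient bound and the conclusion}
It remains to check the last condition in \eqref{V}. In case (iii), $V$ consists of two modes, and the condition follows from \eqref{Psi2} with $p=\infty$.

In case (ii), translation invariance implies that the Gaussian fields $\zeta_k+\zeta_{-k}$ belonging to different pairs $\{k,-k\}$ are uncorrelated, and hence independent. So the law of $\zeta$ is unchanged if we multiply these fields by independent random signs. This operation preserves $t_1$, $\mathcal G$ and $\|\widetilde V\|$, and it multiplies the modes of $V$ by the same signs. For this argument we define $V$ by the formula above whenever $t_1\in I$ and $\widetilde V\ne0$, and we set $V=0$ otherwise. Averaging over the signs, and using the inequalities of Khintchine and Minkowski together with \eqref{Psi2}, we get for $3<p<\infty$
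\begin{align*}
\big(\mathbb E\|\nabla V\|_{W^{1,p}}^p\big)^{\frac1p}\le C_p\,k_*\ell_*^{\frac1p-\frac12}.
\end{align*}
With our normalization of the measure, the Sobolev embedding reads $\|\nabla V\|_{L^\infty}\le C_p\Lambda^{2/p}\|\nabla V\|_{W^{1,p}}$. We fix $p=p(N)$ so large that $(\Lambda^2\ell_*)^{1/p}\le T^{1/200}$. By Markov's inequality, the last condition in \eqref{V} holds with probability $1-o(1)$.

We can now apply Proposition \ref{prop:last}. All its hypotheses concern $\vl$ only, so it applies to every weak solution with the given data. Together with \eqref{t1}, it gives $\Sigma(t_{\rm on})=\lambda+(1+o(1))S$, and \eqref{onset} follows from \eqref{tauS}.

Finally, $P_\eta V=0$, and both $\|u_V\|$ and $\|\xi_V\|$ are equal to $n^{-1/2}+o(1)$. So at time $t_{\rm on}$ we have $\|P_\eta u\|,\|P_\eta\xi\|\le2\delta A$ and $\|u\|,\|\xi\|\ge A/2$. Since $4\delta\le\eta$, this proves \eqref{ring} and completes the proof of Theorem \ref{thm1}. \qed

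\appendix

\section{Two auxiliary lemmas}

\begin{lemma}\label{lem:osc}
Let $q_\beta(y)=1-\e^{-\beta y^2/4}$ and $K_\beta=\beta^{-1}(q_\beta-q_\beta^2/4)$. As $\beta\to0$, uniformly in $f\in H^1_0(0,\infty)$,
\begin{align*}
\int_0^\infty\big(|f'|^2+K_\beta|f|^2\big){\rm d}y\ge\Big(\frac52-o(1)\Big)\|f\|^2-|\langle f,\phi\rangle|^2 .
\end{align*}
\end{lemma}

\begin{proof}
If not, there are $c>0$, $\beta_j\to0$ and $f_j$ with $\|f_j\|=1$ such that
\begin{align*}
\int_0^\infty\big(|f_j'|^2+K_{\beta_j}|f_j|^2\big){\rm d}y+|\langle f_j,\phi\rangle|^2\le\frac52-c .
\end{align*}
The potential $K_\beta$ is nonnegative and increasing, and it converges locally uniformly to $y^2/4$. So $f_j$ is bounded in $H^1_0$, and $\limsup_j\int_{y>y_0}|f_j|^2\le10y_0^{-2}$ for every $y_0>0$. Hence a subsequence converges weakly in $H^1_0$ and strongly in $L^2$ to some $f$ with $\|f\|=1$. By lower semicontinuity, $f$ satisfies the same inequality with the potential $y^2/4$. On the other hand, expanding $f$ in eigenfunctions shows that the left side is at least $\frac72-|\langle f,\phi\rangle|^2\ge\frac52$. This is a contradiction.
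\end{proof}

\begin{lemma}\label{lem:noise}
Let $\mathcal H$ be the self-adjoint operator on $X$ associated with the form $\|\cdot\|_*^2$ on $\{\varphi\in X\cap H^1_0:\ z\varphi\in L^2\}$. For large $\Lambda$, the centred Gaussian element with covariance $\mathcal H^{-3}/{\rm tr}\,\mathcal H^{-3}$ is a noise.
\end{lemma}

\begin{proof}
The operator $\mathcal H$ commutes with horizontal translations. By the min-max principle, its eigenvalues are bounded below by those of four copies of the Dirichlet operator $-\Delta+1+z^2$. These are $|k|^2+4j$ with $k\in\frac{2\pi}\Lambda\mathbb Z^2$ and $j\ge1$. Hence ${\rm tr}\,\mathcal H^{-3}\le C\Lambda^2$. For $\|\varphi\|=1$, Jensen's inequality gives $\langle\mathcal H^{-3}\varphi,\varphi\rangle\ge\|\varphi\|_*^{-6}$, and \eqref{noise} follows.
\end{proof}

\end{document}
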